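\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}

\title{Stability of all inscribable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph is inscribable if it is the skeleton of a convex polyhedron with vertices on the unit sphere. Liu and Zhou showed that two families of such graphs remain inscribable after a $C^1$- or $C^3$-small perturbation of the sphere. We prove that every inscribable graph survives every sufficiently $C^0$-small perturbation, convex or not.

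It follows that an inscribable graph can be inscribed in every closed $C^{1,1}$ surface of any genus, and in every convex $C^{1,\alpha}$ surface, where $\alpha<1$ depends only on the graph.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}\label{In}

A graph is polyhedral if it is the skeleton of a convex polyhedron in $\R^3$. We call it \emph{inscribable in a set} $\Sigma\subset\R^3$ if the polyhedron can be chosen with all its vertices in $\Sigma$, and simply \emph{inscribable} when $\Sigma$ is the unit sphere $\Sp$. Steiner asked in 1832 which polyhedral graphs are inscribable, and Steinitz found the first ones that are not. The history is surveyed in \cite{PZ}.

The answer came from hyperbolic geometry, since an inscribed polyhedron is an ideal polyhedron in the Klein model. Let $G=(V,E)$ be a polyhedral graph. For $T\subset V$, let $\delta T$ be the set of edges with exactly one end in $T$. Call $T$ \emph{nontrivial} if $2\le|T|\le|V|-2$. Rivin \cite{Riv} proved the following.

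\begin{theorem}\label{Rivin}
A vector $\pi a\in\R^E$ is the vector of exterior dihedral angles of an ideal polyhedron with skeleton $G$ if and only if
\begin{itemize}
\item[$(A1)$] $a_e>0$ for every edge $e$;
\item[$(A2)$] $a(\delta\{v\})=2$ for every vertex $v$;
\item[$(A3)$] $a(\delta T)>2$ for every nontrivial $T\subset V$.
\end{itemize}
The polyhedron is unique up to isometry.
\end{theorem}

We call such weights $a$ \emph{admissible}. The theorem is usually stated with simple cycles of the dual graph and the bound $a_e<1$. The two forms agree, because every cut is a disjoint union of dual cycles, and $a_e<1$ is $(A3)$ for the two ends of $e$.

\medskip
Liu and Zhou \cite{LZ} asked what happens when the sphere is perturbed. They call $G$ \emph{$C^k$-stable} if it is inscribable in the image of every embedding of the sphere that is sufficiently $C^k$-close to the standard one. Their results concern the truncated graph $G(P_\diamond)$ and the rectified (medial) graph $G_+(P)$ of a convex polyhedron $P$. If all vertices of $P$ have odd degree, they show that the first is $C^1$-stable and the second is $C^3$-stable. They identify even degrees as the obstacle to their method, and they raise the possibility that some inscribable graphs are unstable.

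Our first result is that no inscribable graph is unstable, even in the weakest of these topologies.

\begin{theorem}\label{Main0}
Let $G$ be an inscribable graph. There is $\epsilon>0$ such that $G$ is inscribable in $f(\Sp)$ for every continuous map $f:\Sp\to\R^3$ with $\sup_z|f(z)-z|<\epsilon$. In particular, a polyhedral graph is $C^0$-stable if and only if it is inscribable.
\end{theorem}

\begin{corollary}\label{Cor}
For every convex polyhedron $P$, both $G(P_\diamond)$ and $G_+(P)$ are $C^0$-stable.
\end{corollary}

One may also consider surfaces far from the sphere. Schramm \cite{Sch} realized every polyhedral graph with edges tangent to any given smooth strictly convex body. Gonska and Padrol \cite{GP} asked which polytopes can be inscribed in all such bodies. Special families with this property appear in \cite{GP,CP}. By an observation of Adiprasito, inscribability in the sphere is not sufficient in high dimensions \cite[Section 4]{PZ}. In dimension three we obtain the next two results.

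\begin{theorem}\label{Main1}
Every inscribable graph is inscribable in every closed embedded surface of class $C^{1,1}$ in $\R^3$. The surface need not be convex and may have any genus.
\end{theorem}

\begin{theorem}\label{Main2}
For every inscribable graph $G$ there is $\alpha<1$ such that $G$ is inscribable in every closed convex surface of class $C^{1,\alpha}$.
\end{theorem}

No bound on the H\"older norm is assumed in Theorem \ref{Main2}, and the surface may have zero Gauss curvature almost everywhere. The theorem is deduced from a statement about arbitrary convex bodies.

\begin{theorem}\label{Main3}
For every inscribable graph $G$ there are $d<1/2$ and $C$ with the following property. Let $K\subset\R^3$ be a convex body, and suppose that $G$ fails to be inscribable in the boundary of $K$, or in that of its polar. Then for each $t\in(0,1)$, the surface $\partial K$ can be covered by at most $Ct^{-d}$ parallelepipeds of volume at most $t\vol K$.
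\end{theorem}

The sphere requires about $t^{-1/2}$ such parallelepipeds. Thus a convex surface that omits a single inscribable graph has a definite gap in its affine dimension, in the sense of Oberlin \cite{Ob}.

The constants $\epsilon$, $\alpha$ and $d$ come from compactness arguments and are not explicit. We do not decide whether every inscribable graph is inscribable in every strictly convex surface that is merely $C^1$.

\medskip
As in \cite{LZ}, we look for an intersection point by a topological argument, and we use dihedral angles as coordinates. If $G$ is not bipartite, the intersection problem for the round sphere is transverse, and stability follows quickly. If $G$ is bipartite, the problem is never transverse: the heights of the vertices above the sphere satisfy an exact relation. For the cube this reflects Miquel's six circles theorem.

In the bipartite case we show that the absence of a solution forces a one-sided inequality on the rescaled heights of the surface. These heights may be multivalued, because the surface may fold. We control them by constructing an ideal polyhedron with exactly one very short edge, whose two ends dominate the relation. Averaging over rotations then shows that the surface is much closer to some ellipsoid than to its best approximating ellipsoid, which is absurd. This use of compactness is modelled on improvement of flatness for elliptic equations, as in \cite{Sav}.

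\medskip
Section \ref{Pn} collects tools from topology and convex geometry. Section \ref{Def} describes the deformations of an ideal polyhedron. The main theorems are proved in Section \ref{Pf}, apart from two propositions on bipartite graphs, which are established in Section \ref{Short}.

\medskip
{\bf Notational Conventions}.

The cardinality of a finite set $A$ is $|A|$. For $a\in\R^E$ and $F\subset E$ we write $a(F)=\sum_{e\in F}a_e$. Throughout, $q(y)=|y|^2-1$ for $y\in\R^3$.

\section{Preliminaries}\label{Pn}

The Poincar\'e--Miranda theorem \cite{Mir} says that $n$ continuous functions on an $n$-dimensional box have a common zero if the $i$-th function is positive on one facet of the $i$-th opposite pair and negative on the other. We need a variant.

\begin{lemma}\label{Miranda}
Let $F_0,F_1,\dots,F_n$ be continuous functions of $(s,t)\in[0,1]\times[-\tau,\tau]^n$. Suppose that $\pm F_i>0$ when $t_i=\pm\tau$, for $1\le i\le n$. Suppose also that, at the common zeros of $F_1,\dots,F_n$, we have $F_0>0$ if $s=0$ and $F_0<0$ if $s=1$. Then $F_0,\dots,F_n$ have a common zero.
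\end{lemma}

\begin{proof}
By compactness, for large $C$ the function $F_0+C(1-2s)\sum_{i\ge1}|F_i|$ is positive on $s=0$ and negative on $s=1$. Apply the Poincar\'e--Miranda theorem with this function in place of $F_0$.
\end{proof}

\begin{lemma}\label{Section}
Let $\Lambda:X\to\R^n$ be a smooth map on a manifold, and suppose that it is a submersion along a continuous path $x(s)$, $0\le s\le1$. Then there is a continuous map $\Psi(s,u)\in X$, defined for all $s$ and all $u$ in a ball about $0\in\R^n$, such that
\[
\Psi(s,0)=x(s),\qquad \Lambda(\Psi(s,u))=\Lambda(x(s))+u.
\]
\end{lemma}

\begin{proof}
Fix a Riemannian metric. Starting at $x(s)$, lift the segment from $\Lambda(x(s))$ to $\Lambda(x(s))+u$ orthogonally to the fibres, and take its endpoint.
\end{proof}

The next notion covers all the perturbations of the sphere that we shall meet.

\begin{definition}
Compact sets $\Sigma_k\subset\R^3$ \emph{converge regularly} to $\Sp$ if
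\begin{itemize}
\item[$(R1)$] $\max_{\Sigma_k}|q|\to0$;
\item[$(R2)$] for large $k$, the origin lies in a bounded component of $\R^3\setminus\Sigma_k$;
\item[$(R3)$] for each $\eta>0$ there is $\eta'>0$ such that, for large $k$, any two points of $\Sigma_k$ at distance less than $\eta'$ are joined in $\Sigma_k$ by a path of diameter less than $\eta$.
\end{itemize}
\end{definition}

By $(R2)$, every ray from the origin meets $\Sigma_k$ for large $k$. Hence $\Sigma_k\to\Sp$ in the Hausdorff metric. Regular convergence is preserved if we apply affine maps tending to the identity.

\begin{lemma}\label{Path}
Let $\Sigma_k$ converge regularly to $\Sp$. Let $\gamma:[0,1]\to\Sp$ be a path, and let $y_k^0,y_k^1\in\Sigma_k$ tend to $\gamma(0),\gamma(1)$. Then for large $k$ there are paths in $\Sigma_k$ from $y_k^0$ to $y_k^1$ which converge uniformly to $\gamma$.
\end{lemma}

\begin{proof}
Given $\eta$, take $\eta'\le\eta$ as in $(R3)$, and divide $\gamma$ into arcs of diameter less than $\eta'/2$. Approximate the division points by points of $\Sigma_k$, and join consecutive ones using $(R3)$. For large $k$ the resulting path is within $2\eta$ of $\gamma$. Now let $\eta$ tend to $0$ slowly with $k$.
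\end{proof}

Write points of $\R^3$ as $(\xi,\zeta)\in\R^2\times\R$. A point of a surface is \emph{elliptic} if, in suitable affine coordinates centred there, the surface is locally the graph of a continuous function $\zeta=|\xi|^2+o(|\xi|^2)$. A \emph{cap} of a convex body is its intersection with a closed half-space.

\begin{lemma}\label{Caps}
Let $K\subset\R^3$ be a convex body whose elliptic boundary points form a set of area zero. For every $\eta>0$, the surface $\partial K$ can be covered by finitely many open parallelepipeds $B_i$ with $\sum_i(\vol B_i)^{1/2}<\eta$.
\end{lemma}

\begin{proof}
Let $K(t)\supset\partial K$ be the union of all caps of volume at most $t$. By the theorem of Sch\"utt and Werner \cite{SW}, as $t\to0$ the quantity $t^{-1/2}\vol K(t)$ tends to a constant multiple of $\int_{\partial K}\kappa^{1/4}$. Here $\kappa$ is the Gauss curvature given by the second order expansion, which exists almost everywhere. In our case the integral vanishes.

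By the economic cap covering theorem of B\'ar\'any and Larman \cite{BL}, for small $t$ the set $K(t)$ is covered by $O(\vol K(t)/t)=o(t^{-1/2})$ caps of volume $O(t)$. By John's theorem, each cap lies in an open parallelepiped of volume $O(t)$.
\end{proof}

\section{Deformation theory of ideal polyhedra}\label{Def}

Fix an inscribable graph $G$, together with an orientation of its embedding in the sphere. Let $\cR$ be the space of convex polyhedra $x=(x_v)_{v\in V}$ with this labelled and oriented skeleton. By the Legendre--Steinitz theorem, $\cR$ is a smooth manifold of dimension $|E|+6$, on which the vertices and the face planes are smooth functions; see \cite{RSZ}. Put
\[
q_v(x)=q(x_v),\qquad \cI=\{x\in\cR:\ q_v(x)=0\text{ for all }v\}.
\]
The group of orientation-preserving M\"obius transformations acts on $\cI$ by projective maps.

Near $\cI$ every edge meets the open unit ball, so the exterior hyperbolic dihedral angles $\theta_e\in(0,\pi)$ are smooth functions. It is known that the angle sum at a vertex detects whether the vertex is ideal; compare \cite{BB}. We need the exact rate.

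\begin{lemma}\label{Defect}
There are smooth positive functions $c_v$ on a neighbourhood of $\cI$ such that
\begin{equation}\label{eq:defect}
\sum_{e\ni v}\theta_e-2\pi=c_vq_v.
\end{equation}
For $x\in\cI$, project the vertices other than $x_v$ stereographically from $x_v$ to the plane $x_v^\perp$. Then $c_v(x)$ is the area of the convex hull of their images.
\end{lemma}

\begin{proof}
For each face $f$ at $v$, write an outer normal as $p_f+h_fx_v/|x_v|$, where $p_f$ is a unit vector orthogonal to $x_v$. Near $\cI$, the section of the cone of the polyhedron at $x_v$, orthogonal to $x_v$ and at unit distance from the apex, is the bounded polygon
\[
Q_v=\{y\in x_v^\perp:\ p_f\cdot y\le h_f\text{ for all }f\ni v\}.
\]
If $e=f\cap g$ is an edge at $v$, let $\vartheta_e$ be the angle between $p_f$ and $p_g$. These are the exterior angles of $Q_v$, so their sum is $2\pi$.

The half-space $n\cdot y\le n_0$ has Lorentz normal $(n,n_0)$, and $\cos\theta_e$ is the normalized Lorentz product of two such normals. For the face $f$ we have $n_0=h_f|x_v|$. Therefore
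\begin{equation}\label{eq:cos}
\cos\theta_e=\frac{\cos\vartheta_e-h_fh_gq_v}{\sqrt{(1-h_f^2q_v)(1-h_g^2q_v)}}.
\end{equation}
Regard $\theta_e$ as a function of the independent variables $\vartheta_e,h_f,h_g,q_v$. It equals $\vartheta_e$ at $q_v=0$, so Taylor's formula gives \eqref{eq:defect} with $c_v$ smooth. At $q_v=0$, differentiation of \eqref{eq:cos} gives
\[
c_v=\sum_{e=f\cap g\ni v}\frac{2h_fh_g-(h_f^2+h_g^2)\cos\vartheta_e}{2\sin\vartheta_e}.
\]
The side of $Q_v$ on $f$ has length $l_f=\sum_g(h_g-h_f\cos\vartheta_e)/\sin\vartheta_e$, summed over its two neighbours. Hence $c_v=\frac12\sum_fh_fl_f=\area Q_v>0$. For $x\in\cI$, the polygon $Q_v$ is the convex hull in the statement.
\end{proof}

The next lemma is the infinitesimal form of Rivin's rigidity theorem. We include the standard circle pattern argument; compare \cite{BS}.

\begin{lemma}\label{Rigid}
The map $\theta=(\theta_e)_{e\in E}$ is a submersion at every point of $\cI$.
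\end{lemma}

\begin{proof}
Since $\dim\cR=|E|+6$, it suffices to show that every $\dot x\in\ker d\theta$ is an infinitesimal M\"obius transformation. By \eqref{eq:defect}, each $\dot x_v$ is tangent to $\Sp$. Thus $\dot x$ deforms the vertices and the circumcircles of the faces, and preserves their incidences and angles to first order. After subtracting a M\"obius field we may assume that one vertex is fixed. Send it to infinity by stereographic projection.

The faces not containing this vertex become polygons inscribed in circles of radii $r_f$, and they tile a convex polygon. Let $2\varphi_{f,e}$ be the central angle of the arc cut off by the side $e$ of $f$. Then $\sum_e\varphi_{f,e}=\pi$. For a boundary edge, $\varphi_{f,e}=\pi-\theta_e$. For an interior edge $e=f\cap g$,
\[
\varphi_{f,e}+\varphi_{g,e}=\pi-\theta_e,\qquad r_f\sin\varphi_{f,e}=r_g\sin\varphi_{g,e}.
\]
Each of these relations follows from the incidences on one or two circles, so it may be differentiated along $\dot x$. We get $\dot\varphi_{f,e}=0$ on boundary edges, and
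\[
\dot\varphi_{f,e}=\frac{\dot r_g/r_g-\dot r_f/r_f}{\cot\varphi_{f,e}+\cot\varphi_{g,e}}
\]
on interior edges. The denominators are positive and $\sum_e\dot\varphi_{f,e}=0$. By the maximum principle, $\dot r_f/r_f$ is independent of $f$. Hence all $\dot\varphi_{f,e}$ vanish, and each polygon moves by an infinitesimal similarity. Adjacent polygons share two vertices, so these similarities coincide.
\end{proof}

If $G$ is bipartite, we colour its vertices black and white, and put $\sigma_v=1$ for black and $\sigma_v=-1$ for white vertices.

\begin{corollary}\label{Rank}
The space $\cI$ is path connected. Moreover:
\begin{itemize}
\item[$(1)$] If $G$ is not bipartite, then $(q_v)_{v\in V}$ is a submersion along $\cI$.
\item[$(2)$] If $G$ is bipartite, then $(q_v)_{v\ne o}$ is a submersion along $\cI$ for each $o\in V$, and
\begin{equation}\label{eq:relation}
\sum_v\sigma_vc_vq_v=0\ \text{ near }\cI,\qquad\quad \sum_v\sigma_vc_v=0\ \text{ on }\cI.
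\end{equation}
\end{itemize}
\end{corollary}

\begin{proof}
By the two lemmas, $\cI$ is locally the preimage under the submersion $\theta/\pi$ of the affine space defined by $(A2)$. So $\cI$ is a manifold. By Theorem \ref{Rivin}, $\theta/\pi$ is an open map from $\cI$ onto the convex set of admissible weights, and its fibres are M\"obius orbits, which are connected. Hence $\cI$ is connected.

By \eqref{eq:defect} and Lemma \ref{Rigid}, the image of $(c_v\,dq_v)_{v}$ is the image of the vertex-edge incidence matrix. A vector annihilates this image exactly when it takes opposite values at the ends of each edge. Such a vector is zero if $G$ is not bipartite, and is a multiple of $\sigma$ otherwise. This proves both submersion statements.

In the bipartite case, \eqref{eq:defect} gives $\sum\sigma_vc_vq_v=-2\pi\sum\sigma_v$. This constant vanishes, because $\cI$ is nonempty. Differentiating along the dilations of $\R^3$ gives the second identity.
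\end{proof}

\section{Proof of the main theorems}\label{Pf}

We begin with the two facts needed for a bipartite graph $G$. For a function $m$ on $\Sp$, put
\[
Lm(x)=\sum_v\sigma_vc_v(x)\,m(x_v),\qquad x\in\cI.
\]

\begin{proposition}\label{PropA}
If $G$ is bipartite, there are an edge $bw$ and a polyhedron $x^*\in\cI$ such that
\[
c_b(x^*)+c_w(x^*)>\sum_{v\ne b,w}c_v(x^*).
\]
\end{proposition}

\begin{proposition}\label{PropB}
Let $G$ be bipartite and let $m$ be a bounded Borel function on $\Sp$. Suppose that, for each $x\in\cI$, we have $Lm(\rho x)=0$ for almost every $\rho\in SO(3)$. Then $m$ agrees almost everywhere with a polynomial $p$ of degree at most two, and $Lp=0$ on $\cI$.
\end{proposition}

Both are proved in Section \ref{Short}. With their help we prove a statement slightly more general than Theorem \ref{Main0}.

\begin{theorem}\label{Regular}
If $\Sigma_k$ converges regularly to $\Sp$, then every inscribable graph $G$ is inscribable in $\Sigma_k$ for all large $k$.
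\end{theorem}

\begin{proof}
Let $\phi_k$ be the distance to $\Sigma_k$, taken with the positive sign on the unbounded component of the complement and with the negative sign elsewhere. It is continuous and vanishes exactly on $\Sigma_k$. Put $\tau_k=\max_{\Sigma_k}|q|$. For large $k$, the functions $\phi_k$ and $q$ have the same sign wherever $|q|>\tau_k$.

Suppose first that $G$ is not bipartite. By Corollary \ref{Rank}, for some $\tau>0$ there is a continuous family $y(t)\in\cR$, $t\in[-\tau,\tau]^V$, with $q_v(y(t))=t_v$. For large $k$, the Poincar\'e--Miranda theorem gives a common zero of the functions $\phi_k(y_v(t))$, as required.

Now let $G$ be bipartite, and take $b,w,x^*$ from Proposition \ref{PropA}. Passing to a subsequence, assume for a contradiction that $G$ is inscribable in no $\Sigma_k$.

\medskip
\emph{Step 1: normalization.} Consider the compact set of affine maps whose linear part has singular values in $[1/2,2]$ and whose translation part has length at most $1$. Let $A_k$ minimize $\max_{\Sigma_k}|q\circ A|$ over this set. Every limit point of $A_k$ preserves $\Sp$, and so is orthogonal. After passing to a subsequence and composing with an orthogonal map, we have $A_k\to\mathrm{id}$.

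Replace $\Sigma_k$ by $A_k\Sigma_k$, and redefine $\phi_k$ and $\tau_k$ accordingly. Then $\tau_k>0$, since otherwise $\Sigma_k=\Sp$. Let $p$ be a polynomial of degree at most two. Completing the square, we can write $q-\tau_kp=\lambda_k\,q\circ A'_k$, where $\lambda_k\to1$ and the affine maps $A'_k$ tend to the identity. Minimality therefore gives
\begin{equation}\label{eq:best}
\liminf_{k\to\infty}\ \max_{\Sigma_k}|q/\tau_k-p|\ge1.
\end{equation}

Along a further subsequence, the compact sets
\[
\Gamma_k=\{(y/|y|,\ q(y)/\tau_k):\ y\in\Sigma_k\}\subset\Sp\times[-1,1]
\]
converge in the Hausdorff metric to a set $\Gamma$, which projects onto $\Sp$. Write the largest and the smallest point of the fibre of $\Gamma$ over $z$ as
\[
m(z)+r(z)\qquad\text{and}\qquad m(z)-r(z).
\]
These two functions are semicontinuous, so $m$ and $r\ge0$ are bounded Borel functions. By \eqref{eq:best}, the set $\Gamma$ is not the graph of a polynomial of degree at most two. For $x\in\cI$, put
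\[
N(x)=c_b(x)r(x_b)+c_w(x)r(x_w)-\sum_{v\ne b,w}c_v(x)r(x_v).
\]

\medskip
\emph{Step 2: a one-sided inequality.} We claim that for some sign $\omega\in\{1,-1\}$,
\begin{equation}\label{eq:sign}
\omega\,Lm(x)\ge N(x)\qquad\text{for all }x\in\cI.
\end{equation}
If not, there is a path $x(s)$ in $\cI$ such that
\[
(Lm-N)(x(0))<0<(Lm+N)(x(1)).
\]
For $v\in\{b,w\}$, Lemma \ref{Path} gives paths $\gamma_v^k$ in $\Sigma_k$ which converge uniformly to $x_v(s)$. By the definition of $\Gamma$, we can choose their endpoints so that
\[
\frac{\sigma_vq(\gamma^k_v(0))}{\tau_k}\to(\sigma_vm-r)(x_v(0)),\qquad
\frac{\sigma_vq(\gamma^k_v(1))}{\tau_k}\to(\sigma_vm+r)(x_v(1)).
\]

Fix a black vertex $o\ne b,w$, and let $V'=V\setminus\{b,w,o\}$. The map
\[
\Lambda(y)=\big(y_b,\ y_w,\ (q_v(y))_{v\in V'}\big)
\]
is a submersion along $\cI$. Indeed, $(q_v)_{v\ne o}$ is one, while M\"obius fields preserve $\cI$ and take arbitrary tangent values at two given points of $\Sp$. By Lemma \ref{Section}, for large $k$ there are continuous families $y^k(s,t)\in\cR$, with $t\in[-2\tau_k,2\tau_k]^{V'}$, which converge uniformly to $x(s)$ and satisfy
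\[
y^k_b=\gamma_b^k(s),\qquad y^k_w=\gamma^k_w(s),\qquad q(y^k_v)=t_v\quad(v\in V').
\]
We apply Lemma \ref{Miranda} to $F_v=\phi_k(y_v^k)$, $v\in V'$, and $F_0=\phi_k(y^k_o)$. Only the sign of $F_0$ at $s=0$ and $s=1$ has to be checked.

Consider any sequence of common zeros of the $F_v$ at $s=0$, with $k\to\infty$, and write $x=x(0)$. All vertices $y^k_v$ with $v\ne o$ lie on $\Sigma_k$. Along a subsequence, $q(y^k_v)/\tau_k$ has a limit $h_v$ for each $v\ne o$. By \eqref{eq:relation} the same holds for $v=o$, and
\[
\sum_v\sigma_vc_v(x)h_v=0.
\]
We have $\sigma_vh_v=(\sigma_vm-r)(x_v)$ for $v=b,w$, and $\sigma_vh_v\le(\sigma_vm+r)(x_v)$ for $v\in V'$. If also $h_o\le(m+r)(x_o)$, summation would give $0\le(Lm-N)(x)$, which is false. Thus $h_o>(m+r)(x_o)$.

It follows that, for large $k$, the outward radial ray from $y_o^k$ misses $\Sigma_k$. Otherwise $\Gamma$ would contain a point $(x_o,h)$ with $h\ge h_o$. Hence $F_0>0$. As the sequence was arbitrary, for large $k$ this holds at every common zero with $s=0$.

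At $s=1$ all the inequalities are reversed, and we obtain $h_o<(m-r)(x_o(1))$. Then the segment from $y^k_o$ to the origin misses $\Sigma_k$, so $F_0<0$. Lemma \ref{Miranda} now yields a polyhedron with all its vertices on $\Sigma_k$. This contradiction proves \eqref{eq:sign}.

\medskip
\emph{Step 3: averaging.} The $c_v$ are invariant under rotations, and $\sum\sigma_vc_v=0$. So for each $x\in\cI$, the mean of $Lm(\rho x)$ over $\rho\in SO(3)$ is zero. Averaging \eqref{eq:sign} over the rotations of $x^*$ gives
\[
0\ge\Big(c_b(x^*)+c_w(x^*)-\sum_{v\ne b,w}c_v(x^*)\Big)\int_{\Sp}r.
\]
Hence $r=0$ almost everywhere. For each $x\in\cI$, it follows that $\omega Lm(\rho x)\ge0$ for almost every $\rho$. Since the mean is zero, $Lm(\rho x)=0$ for almost every $\rho$. By Proposition \ref{PropB}, there are a null set $Z\subset\Sp$ and a polynomial $p$ of degree at most two, with $Lp=0$, such that $r=0$ and $m=p$ outside $Z$.

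Finally, let $z\in\Sp$ be arbitrary and let $v\in\{b,w\}$. There is $x\in\cI$ with $x_v=z$ and with no other vertex in $Z$. To find it, start with any $x\in\cI$ having $x_v=z$, send $z$ to infinity, and apply a generic translation of the plane. For this $x$, inequality \eqref{eq:sign} reads
\[
\omega\sigma_v\big(m(z)-p(z)\big)\ge r(z).
\]
Since $\sigma_b=-\sigma_w$, we conclude that $r(z)=0$ and $m(z)=p(z)$. So $\Gamma$ is the graph of $p$, contrary to Step 1.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{Main0}}]
By Theorem \ref{Regular}, it is enough to check that $f_k(\Sp)$ converges regularly whenever $f_k$ tends uniformly to the inclusion. Condition $(R1)$ is clear. For $(R2)$, note that $f_k$ has degree one about the origin and degree zero about points of the unbounded component. For $(R3)$, use the images of short great circle arcs.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{Cor}}]
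We only have to check inscribability. By the Koebe--Andreev--Thurston theorem (see \cite{Sch}), $P$ has a realization with edges tangent to $\Sp$. The points of tangency span a polyhedron with skeleton $G_+(P)$.

In $G(P_\diamond)$, each vertex of $P$ is replaced by a cycle. Give the edges of these cycles weight $5/8$, and give the old edges weight $3/4$. Then $(A1)$ and $(A2)$ hold. A cut with no new edge has at least three old ones, since the skeleton of $P$ is $3$-connected. Such a cut has weight greater than $2$. So does a cut with at least four new edges, or with two new and at least two old edges.

There remains a cut with exactly two new edges, on the cycle of some vertex $v$, and at most one old edge. The skeleton of $P$ minus $v$ is $2$-connected, so all the other cycles lie on one side of the cut. The other side is then a single vertex. This proves $(A3)$.
\end{proof}

\begin{remark}
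The number $\epsilon$ in Theorem \ref{Main0} has to depend on $G$. A convex polyhedral surface with $n$ faces carries no simplicial polyhedron with more than $3n$ vertices, and such surfaces approximate $\Sp$.
\end{remark}

To treat surfaces far from the sphere, we rescale at an elliptic point, an idea that goes back to Benz\'ecri \cite{Ben}. Put
\[
D_k(\xi,\zeta)=(k\xi,k^2\zeta),\qquad J(\xi,\zeta)=\frac{(2\xi,\ \zeta-1)}{\zeta+1}.
\]
The projective map $J$ sends $\{\zeta>-1\}$ onto $\{\zeta<1\}$, so it preserves inscribability for subsets of these half-spaces. It sends the paraboloid $\zeta=|\xi|^2$ onto $\Sp$ minus the north pole.

\begin{proof}[\textbf{Proof of Theorem \ref{Main1}}]
We may assume that the surface $\Sigma$ is connected. Its Gauss map $\nu$ is Lipschitz. By Rademacher's theorem and the area formula, for almost every $n\in\Sp$ the map $\nu$ has an invertible differential at every point of $\nu^{-1}(\pm n)$. Also, for almost every $n$ the function $n\cdot y$ has a unique minimum point on $\Sigma$, because the support function is differentiable almost everywhere. Choose $n$ with both properties. The minimum point is then elliptic. In suitable affine coordinates, $\Sigma$ is the graph $\zeta=|\xi|^2+o(|\xi|^2)$ near the origin, and $\zeta>0$ at all its other points. By compactness, $\zeta\ge c|\xi|^2$ on $\Sigma$ for some $c>0$.

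We show that $\Sigma_k=JD_k\Sigma$ converges regularly. Fix a large $R$. For large $k$, the surface $D_k\Sigma$ is the union of two pieces with a common boundary curve. The first is a graph over $|\xi|\le R$, which converges uniformly to the paraboloid. The second is a connected surface with an open disk removed, so it is path connected. On it we have $\zeta\ge R^2/2$ and $\zeta\ge c|\xi|^2$, so $J$ sends it to within $O(1/R)$ of the north pole. As $R$ is arbitrary, $(R1)$ and $(R3)$ follow.

The point $(0,k^{-2})$ lies in the bounded domain enclosed by $\Sigma$, and $JD_k$ sends it to the origin. This gives $(R2)$. By Theorem \ref{Regular}, $G$ is inscribable in some $\Sigma_k$, and hence in $\Sigma$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{Main3}}]
Let $\cK$ be the class of convex bodies satisfying the hypothesis. Projectively equivalent bodies have projectively equivalent polars, whichever interior points are used as centres. So $\cK$ is invariant under projective maps that keep the body bounded. If convex bodies converge to the unit ball, then so do their polars, and the radial parametrizations of the boundaries converge uniformly. By Theorem \ref{Main0}, no sequence in $\cK$ converges to the unit ball.

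The closed subsets of $\R^3$, including the empty set, form a compact metrizable space under local Hausdorff (Kuratowski) convergence. Let $\overline\cK$ be the closure of $\cK$ in this space. It is affinely invariant and consists of convex sets.

We claim that no $M\in\overline\cK$ has an elliptic boundary point. Otherwise, in suitable coordinates, $D_kM$ converges to $\mathcal P=\{\zeta\ge|\xi|^2\}$. So some sequence $K_k\in\cK$ converges to $\mathcal P$. By convexity, for each $R>1$ the sets $K_k\cap\{\zeta\le R\}$ converge to $\mathcal P\cap\{\zeta\le R\}$ in the Hausdorff metric, and eventually $(0,1)\in K_k$. A segment from $(0,1)$ to a point of $K_k$ with $\zeta\ge R$ crosses the level $R$ inside $K_k$. For large $k$, all such points therefore satisfy
\[
|\xi|\le2\sqrt R\,(\zeta-1)/(R-1).
\]
Their images under $J$ are within $O(R^{-1/2})$ of the north pole. Thus $JK_k\in\cK$ converges to the unit ball, which proves the claim.

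Let $Q$ be the closed unit cube. For each $M\in\overline\cK$, the set $\partial M\cap Q$ is covered by a finite family of open parallelepipeds with
\[
\sum_i(\vol B_i)^{1/2}<1.
\]
This is clear if $M$ misses $Q$ or lies in a plane. Otherwise, apply Lemma \ref{Caps} to the intersection of $M$ with a larger concentric cube. The same family covers $\partial M'\cap Q$ for all $M'\in\overline\cK$ near $M$. Indeed, if $M_k\to M$, then any limit of points of $\partial M_k$ lies in $\partial M$, as one sees by passing to the limit in supporting planes.

By compactness, finitely many families serve for all of $\overline\cK$. The displayed inequalities persist for these families if $1/2$ is replaced by a slightly smaller positive exponent $d$. By affine invariance, there is $\mu>0$ with the following property. For every $K\in\cK$ and every closed parallelepiped $B$, the set $\partial K\cap B$ is covered by finitely many closed parallelepipeds $B_i$ with
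\[
\mu\le\frac{\vol B_i}{\vol B}\le1-\mu,\qquad \sum_i(\vol B_i)^d\le(\vol B)^d.
\]

Start with a parallelepiped $B_0\supset K$ of volume at most $C_0\vol K$, where $C_0$ is an absolute constant. Apply the above replacement repeatedly to each parallelepiped of volume greater than $t\vol K$. The process terminates, and it never increases the sum of the $d$-th powers of the volumes. Each final parallelepiped has volume at least $\mu t\vol K$. Their number is therefore at most $(C_0/\mu t)^d$.
\end{proof}

For the last theorem we need a lower bound for such coverings.

\begin{lemma}\label{Area}
Let $0<\beta\le1/2$, and let $M$ be a convex body whose caps of height $t$ have diameter $O(t^\beta)$. Then for all parallelepipeds $B$,
\[
\area(\partial M\cap B)=O\big((\vol B)^{2\beta/(1+2\beta)}\big).
\]
\end{lemma}

\begin{proof}
We first show that the part of $\partial M$ in a slab of width $l$ has area $O(l^{2\beta})$. We may assume $l\le1$. Choose orthonormal coordinates in which the slab is $\{t\le\zeta\le t+l\}$ and the origin is a lowest point of $M$. The area is at most the sum of the areas of the three coordinate projections, counted with multiplicity. The two projections to vertical planes contribute $O(l)$.

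The lower part of $\partial M$ is the graph of a convex function $u\ge0$ with $u(0)=0$. Put $A(t)=\area\{u\le t\}$. Then $A(t)=O(t^{2\beta})$, and $A(t)/t^2$ is nonincreasing by convexity. In particular, $A$ is continuous for $t>0$. If $t\le l$, the lower part contributes at most $A(2l)=O(l^{2\beta})$ to the third projection. If $t>l$, it contributes at most
\[
A(t+l)-A(t)\le3A(t)\,l/t=O(l\,t^{2\beta-1})=O(l^{2\beta}).
\]
The upper part is treated in the same way, and the bound for slabs follows.

By John's theorem, $B$ lies in a rectangular box of volume $O(\vol B)$. Let $l$ be its shortest side. The part of a convex surface inside the box has area at most that of the boundary of the box, which is $O(\vol B/l)$. Finally,
\[
\min(l^{2\beta},\ \vol B/l)\le(\vol B)^{2\beta/(1+2\beta)}.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{Main2}}]
Take $d$ from Theorem \ref{Main3}, and choose $\alpha<1$ with $2\alpha/(1+3\alpha)>d$. Let $K$ be a convex body with $C^{1,\alpha}$ boundary and with the origin in its interior, and let $M$ be its polar. The support function $g$ of $M$ is the gauge of $K$, so it is $C^{1,\alpha}$ away from the origin.

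Suppose that $n\in\Sp$, $y\in M$ and $y\cdot n\ge g(n)-t$. For every vector $u$ of length $\eta\le1/2$,
\[
y\cdot u\le g(n+u)-g(n)+t\le\nabla g(n)\cdot u+O(\eta^{1+\alpha})+t.
\]
Hence $|y-\nabla g(n)|\le O(\eta^\alpha)+t/\eta$. Taking $\eta=t^{1/(1+\alpha)}$ for small $t$, we see that Lemma \ref{Area} applies to $M$ with $\beta=\alpha/(1+\alpha)$.

If $G$ were not inscribable in $\partial K$, Theorem \ref{Main3} would apply to $M$ and give
\[
\area\partial M=O\big(t^{-d+2\alpha/(1+3\alpha)}\big).
\]
The right side tends to zero with $t$, which is impossible.
\end{proof}

\begin{remark}
The same proof shows that $G$ is inscribable in the boundary of any convex body whose caps of height $t$ have diameter $O(t^\beta)$, where $\beta\le1/2$ and $2\beta/(1+2\beta)>d$. Such a body need not be smooth.
\end{remark}

\section{Short edges and computation of the kernel}\label{Short}

We now prove Propositions \ref{PropA} and \ref{PropB}. Throughout this section $G$ is bipartite and inscribable. In particular, $|V|\ge6$.

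For a nonempty proper subset $T\subset V$, put $s_T(a)=a(\delta T)-2$, and call $T$ \emph{tight} at $a$ if $s_T(a)=0$. For a spanning subgraph $H$ of $G$, let $\Pi(H)$ be the polytope of weights $a\ge0$ on the edges of $H$ that satisfy $(A2)$ and $s_T(a)\ge0$ for all $T$. Call $a\in\Pi(H)$ \emph{strict} if no nontrivial set is tight at $a$. The polytope $\Pi(H)$ is the subtour polytope of the travelling salesman problem, and we borrow from that subject the technique of uncrossing tight sets; see \cite{CFN}.

\begin{lemma}\label{Facet}
There are an edge $bw$ and a point $a^*\in\Pi(G)$ at which the only nontrivial tight sets are $\{b,w\}$ and its complement.
\end{lemma}

\begin{proof}
Choose $H$ minimal such that $\Pi=\Pi(H)$ has a strict point. This is possible by Theorem \ref{Rivin}. Cuts and cycles in this proof are taken in $H$. By minimality, a strict point is positive on every edge of $H$. It is therefore an interior point of $\Pi$ in the affine space $\mathcal A$ defined by $(A2)$. So a relative interior point of a facet is not strict, and on every facet of $\Pi$ some nontrivial set is tight.

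We regard the $s_T$ as affine functions on $\mathcal A$. For an edge $uv$ we have $s_{\{u,v\}}=2-2a_{uv}$. Thus all weights of a strict point are less than $1$, all degrees in $H$ are at least three, and $H$ has cycles. Given an oriented cycle, let $\chi$ be the vector equal to $1$ on its edges traversed from black to white, to $-1$ on its other edges, and to $0$ elsewhere. It is parallel to $\mathcal A$, so $\dim\Pi\ge1$. The derivative of $s_T$ along $\chi$ is the even integer $\chi(\delta T)$.

\medskip
\emph{Step 1: if nontrivial sets $T,T'$ are tight on the same facet, then $s_T=s_{T'}$.}

Both $T$ and $V\setminus T$ induce connected subgraphs, since otherwise $a(\delta T)\ge4$ on $\Pi$. The edges of $\delta T$ are of two kinds, according to the colour of their end in $T$. By $(A2)$, the total weights of the two kinds differ by the constant $2\sum_{v\in T}\sigma_v$. If one kind were missing, $s_T$ would be constant on $\mathcal A$, hence zero, and there would be no strict point. So both kinds occur.

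Join one edge of each kind by a path in $T$ and a path in $V\setminus T$. The resulting cycle has
\begin{equation}\label{eq:two}
\chi(\delta T)=\pm2.
\end{equation}
Now $s_{T'}=\lambda s_T$ for some $\lambda>0$, and \eqref{eq:two} shows that $\lambda$ is an integer. By symmetry, so is $1/\lambda$. Thus $\lambda=1$.

\medskip
Among all pairs consisting of a facet $\Phi$ and a nontrivial set $S$ tight on $\Phi$, fix one with $|S|$ minimal. We shall use the identity
\begin{equation}\label{eq:uncross}
s_S+s_T=s_{S\cap T}+s_{S\cup T}+2a(E_{S,T}),
\end{equation}
where $E_{S,T}$ is the set of edges between $S\setminus T$ and $T\setminus S$. It holds whenever $S\cap T\ne\emptyset$ and $S\cup T\ne V$.

\medskip
\emph{Step 2: $|S|=2$.}

Suppose that $|S|\ge3$. By minimality, $|V\setminus S|\ge3$ as well, and at a relative interior point of $\Phi$ all weights are less than $1$. There the edges inside $S$ have total weight $|S|-1$. So there are at least $|S|$ of them, and they contain a cycle. Its vector $\chi$ is parallel to $\Phi$. As $\Phi$ is bounded, there is a facet $\Phi'$ of $\Pi$, not parallel to $\chi$, such that $\Phi\cap\Phi'$ is a facet of $\Phi$.

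Let $T$ be a nontrivial set tight on $\Phi'$. Then $\chi(\delta T)\ne0$, so both $T$ and its complement meet $S$. Replacing $T$ by its complement if necessary, we may assume that $|V\setminus(S\cup T)|\ge2$. Then $S\cup T$ is nontrivial.

By \eqref{eq:uncross}, the function $s_{S\cup T}$ vanishes on $\Phi\cap\Phi'$. It is constant along $\chi$, because the cycle lies in $S$. Hence it vanishes on $\Phi$, and Step 1 gives $s_{S\cup T}=s_S$. Now \eqref{eq:uncross} becomes
\[
s_T=s_{S\cap T}+2a(E_{S,T}),
\]
so $S\cap T$ is tight on $\Phi'$. Since $\chi(\delta(S\cap T))=\chi(\delta T)\ne0$, this set is not a single vertex. It is thus a nontrivial proper subset of $S$, contrary to the choice of $S$.

\medskip
So $S=\{b,w\}$, and these two vertices are joined by an edge $e$ with $s_S=2-2a_e$.

\medskip
\emph{Step 3: a nontrivial set $T$ tight on $\Phi$ is $S$ or its complement.}

By Step 1, $s_T=2-2a_e$. Suppose first that $T\supset S$. Then $e$ is a bridge of the subgraph induced by $T$. Otherwise the cycle in \eqref{eq:two} could be chosen to avoid $e$, although $\chi(\delta T)=-2\chi_e$. Let $T_b,T_w$ be the two sides of this bridge. We have
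\[
s_T=s_{T_b}+s_{T_w}+2-2a_e,
\]
so $s_{T_b}+s_{T_w}=0$ on $\mathcal A$. Evaluating at a strict point shows that $T_b$ and $T_w$ are single vertices. Thus $T=S$. If $T$ is disjoint from $S$, apply this to the complement of $T$.

Finally, suppose that $T$ contains exactly one of $b,w$. By \eqref{eq:uncross}, the set $S\cup T$ is tight on $\Phi$. It properly contains $S$, so by the previous case it has $|V|-1$ elements. Hence $|V\setminus T|=2$. The same argument for the complement gives $|T|=2$. Then $|V|=4$, which is impossible.

\medskip
Any relative interior point of $\Phi$, extended by zero to $E$, can be taken as $a^*$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{PropA}}]
Take $bw$ and $a^*$ from Lemma \ref{Facet}. Then $a^*_{bw}=1$, and all other weights of $a^*$ are less than $1$. Moving along a segment from an admissible weight to $a^*$, we obtain admissible weights $a^k\to a^*$. Let $x^k\in\cI$ have exterior dihedral angles $\pi a^k$. Normalize by M\"obius transformations so that three chosen vertices, other than $b$ and $w$, are at three fixed points. Passing to a subsequence, we may assume that the vertices $x_v^k$ converge to points $x_v^\infty\in\Sp$, and that the supporting half-spaces of the faces converge.

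Let $z$ be one of the limit points, and let $T=\{v:x_v^\infty=z\}$. We claim that $T$ is tight at $a^*$. Take a plane parallel to $z^\perp$ that strictly separates $z$ from the other limit points. For large $k$, it cuts the polyhedron $x^k$ in a convex polygon with one vertex on each edge of $\delta T$. Its sides lie on the faces having vertices both in $T$ and outside $T$. The plane of such a face tends to a plane through $z$ and a second point of $\Sp$, so the limit is not tangent to $\Sp$. For two such limit planes, the hyperbolic angle is the angle between the projections of their normals to $z^\perp$, as in \eqref{eq:cos} with $q_v=0$. Therefore the exterior angles of the polygon tend to $\pi a_e^*$, $e\in\delta T$. Their sum is $2\pi$, and the claim follows.

The set $T$ contains at most one of the three normalized vertices. By Lemma \ref{Facet}, it is a single vertex or $\{b,w\}$. So the points $x_v^\infty$ are distinct, except that $x_b^\infty$ and $x_w^\infty$ may coincide.

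The limit points are not coplanar. Otherwise they are the vertices of a convex polygon. A vertex $v\ne b,w$ has at least three edges with $0<a_e^*<1$. Their other ends have distinct limits, because $v$ is not adjacent to both $b$ and $w$. So one of these edges tends to a diagonal of the polygon. The planes of its two faces tend to supporting planes containing this diagonal, that is, to the plane of the polygon. This forces $a_e^*\in\{0,1\}$, a contradiction.

Next, $x_b^\infty=x_w^\infty$. Otherwise the two half-spaces at the edge $bw$ would tend to half-spaces whose boundaries share a chord and whose exterior angle is $\pi$. These are opposite half-spaces, and the limit points would be coplanar.

Now use the description of $c_v$ in Lemma \ref{Defect}. If $v\ne b,w$, all other vertices stay away from $x_v^k$, so $c_v(x^k)$ is bounded. When we project from $x_b^k$, the images of the vertices other than $w$ tend to a set which is not collinear, because the limit points are not coplanar. Their convex hull therefore contains a disk of fixed radius, lying in a bounded region. The image of $x_w^k$ tends to infinity. Hence $c_b(x^k)\to\infty$, and we can take $x^*=x^k$ with $k$ large.
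\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{PropB}}]
Let $W$ be the space of smooth functions $f$ on $\Sp$ with $Lf=0$ on $\cI$. It is invariant under rotations. Let $\mathcal H_\ell$ be the space of spherical harmonics of degree $\ell$, and let $\psi_\ell$ be its character. The component of $m$ in $\mathcal H_\ell$ is
\[
m_\ell(z)=(2\ell+1)\int_{SO(3)}\psi_\ell(\rho)\,m(\rho z)\,d\rho.
\]
Since $c_v(\rho x)=c_v(x)$, the hypothesis gives $m_\ell\in W$. For the same reason, $W$ contains the harmonic components of each of its elements. It suffices to show that $W\cap\mathcal H_\ell=0$ for $\ell\ge3$, for then we can take $p=m_0+m_1+m_2$.

Consider the M\"obius transformations
\[
g_t(\xi,\zeta)=\frac{(\xi,\ \zeta\cosh t+\sinh t)}{j_t},\qquad j_t=\cosh t+\zeta\sinh t.
\]
They preserve the hyperbolic dihedral angles, and $q\circ g_t=q/j_t^2$. Applying \eqref{eq:defect} to slight dilations of $x\in\cI$ and passing to the limit, we get $c_v(g_tx)=j_t(x_v)^2c_v(x)$. Hence
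\[
L\big(j_t^2\,(f\circ g_t)\big)(x)=Lf(g_tx).
\]
Differentiate at $t=0$. We find that if a function $f(\zeta)$ belongs to $W$, then so does $(1-\zeta^2)f'+2\zeta f$. The Legendre polynomials $P_\ell(\zeta)\in\mathcal H_\ell$ satisfy
\[
(1-\zeta^2)P_\ell'+2\zeta P_\ell=\frac{(\ell+1)(2-\ell)}{2\ell+1}P_{\ell+1}+\frac{\ell(\ell+3)}{2\ell+1}P_{\ell-1}.
\]

Suppose that $W\cap\mathcal H_\ell\ne0$ for some $\ell\ge3$. Each $\mathcal H_\ell$ is irreducible under rotations, so $W\supset\mathcal H_\ell$. In the last formula, the first coefficient vanishes only for $\ell=2$ and the second only for $\ell=0$. By induction upwards and downwards, $W$ contains all spherical harmonics, and hence all polynomials. But a polynomial $f$ that vanishes at all vertices of $x\in\cI$ except one has $Lf(x)\ne0$. This contradiction completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} X. Bao and F. Bonahon, \emph{Hyperideal polyhedra in hyperbolic 3-space}, Bull. Soc. Math. France \textbf{130} (2002), 457--491.

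\bibitem{BL} I. B\'ar\'any and D. G. Larman, \emph{Convex bodies, economic cap coverings, random polytopes}, Mathematika \textbf{35} (1988), 274--291.

\bibitem{Ben} J.-P. Benz\'ecri, \emph{Sur les vari\'et\'es localement affines et localement projectives}, Bull. Soc. Math. France \textbf{88} (1960), 229--332.

\bibitem{BS} A. I. Bobenko and B. A. Springborn, \emph{Variational principles for circle patterns and Koebe's theorem}, Trans. Amer. Math. Soc. \textbf{356} (2004), 659--689.

\bibitem{CP} H. Chen and A. Padrol, \emph{Scribability problems for polytopes}, European J. Combin. \textbf{64} (2017), 1--26.

\bibitem{CFN} G. Cornu\'ejols, J. Fonlupt and D. Naddef, \emph{The traveling salesman problem on a graph and some related integer polyhedra}, Math. Programming \textbf{33} (1985), 1--27.

\bibitem{GP} B. Gonska and A. Padrol, \emph{Neighborly inscribed polytopes and Delaunay triangulations}, Adv. Geom. \textbf{16} (2016), 349--360.

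\bibitem{LZ} J. Liu and Z. Zhou, \emph{Intersection number and stability of some inscribable graphs}, arXiv:1412.5670.

\bibitem{Mir} C. Miranda, \emph{Un'osservazione su un teorema di Brouwer}, Boll. Un. Mat. Ital. (2) \textbf{3} (1940), 5--7.

\bibitem{Ob} D. M. Oberlin, \emph{Affine dimension: measuring the vestiges of curvature}, Michigan Math. J. \textbf{51} (2003), 13--26.

\bibitem{PZ} A. Padrol and G. M. Ziegler, \emph{Six topics on inscribable polytopes}, in: Advances in Discrete Differential Geometry, Springer, 2016; arXiv:1511.03458.

\bibitem{RSZ} L. Rastanawi, R. Sinn and G. M. Ziegler, \emph{On the dimensions of the realization spaces of polytopes}, Mathematika \textbf{67} (2021), 342--365.

\bibitem{Riv} I. Rivin, \emph{A characterization of ideal polyhedra in hyperbolic 3-space}, Ann. of Math. (2) \textbf{143} (1996), 51--70.

\bibitem{Sav} O. Savin, \emph{Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations \textbf{32} (2007), 557--578.

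\bibitem{Sch} O. Schramm, \emph{How to cage an egg}, Invent. Math. \textbf{107} (1992), 543--560.

\bibitem{SW} C. Sch\"utt and E. Werner, \emph{The convex floating body}, Math. Scand. \textbf{66} (1990), 275--290.

\end{thebibliography}

\end{document}
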